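\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Scan}{\mathtt{Scan}}
\newcommand{\Split}{\mathtt{Split}}
\newcommand{\Collect}{\mathtt{Collect}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\boldsymbol{k}}

\title{Testing Unateness Nearly Optimally, Without Preprocessing}
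\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Waingarten that unateness of a
Boolean function $f\colon\{0,1\}^n\to\{0,1\}$ can be tested adaptively, with
one-sided error, using $\tilde O(n^{2/3}/\eps^2)$ queries. Our tester makes
$O(n^{2/3}\log n/\eps)$ queries. It is built on a search subroutine that finds
every bichromatic edge, along any given set of variables, with constant
probability from at least one of the two endpoints of the edge.
\end{abstract}

\tableofcontents

\section{Introduction}

A function $f\colon\{0,1\}^n\to\{0,1\}$ is \emph{unate} if it becomes monotone
after some of its variables are negated. It is \emph{$\eps$-far} from unate (or
monotone) if it disagrees with each unate (or monotone) function on at least
$\eps 2^n$ points. Goldreich et al.~\cite{GGLRS00} asked how many queries it
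takes to tell functions with these properties from functions that are
$\eps$-far. They gave testers with $O(n/\eps)$ queries for monotonicity and
$O(n^{3/2}/\eps)$ queries for unateness.

For monotonicity, directed isoperimetric inequalities \cite{CS16,KMS18} brought
the bound down to $\tilde O(\sqrt n/\eps^2)$, and the exponent $1/2$ cannot be
improved even with adaptivity \cite{CCCPS25}. For unateness, testers with nearly
linear query complexity \cite{KS16,BCPRS20} were followed by an adaptive tester
with $\tilde O(n^{3/4}/\eps^2)$ queries \cite{CWX17b}. Chen and Waingarten
\cite{CW19} then obtained $\tilde O(n^{2/3}/\eps^2)$, which for constant $\eps$
matches the $\tilde\Omega(n^{2/3})$ lower bound of \cite{CWX17a}. Theirs is the
only proof of this bound that we know of.

This paper gives a much shorter proof of their theorem, with a slightly better
bound.

\begin{maintheorem}[Main]\label{thm:main}
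There is an adaptive algorithm that, on input $\eps>0$, makes
$O(n^{2/3}\log n/\eps)$ queries to a function $f\colon\{0,1\}^n\to\{0,1\}$ and
behaves as follows. If $f$ is unate, it accepts with probability $1$. If $f$ is
$\eps$-far from unate, it rejects with probability at least $2/3$.
\end{maintheorem}

Apart from textbook facts, the proof uses one outside result. This is the
directed isoperimetric inequality of Khot, Minzer and Safra \cite{KMS18}
(Theorem~\ref{thm:kms}), on which \cite{CWX17b,CW19} also rely.

\subsection{Technical overview}

Take $\eps$ to be a constant in this informal overview. The tester looks for an
\emph{edge violation}: two edges of the hypercube along the same variable, with
$f$ increasing on one and decreasing on the other.

\paragraph{The earlier approach.}
Given a point $x$ and a set $S$ of variables, the edge search of \cite{CWX17b}
uses $O(\log n)$ queries to look for a bichromatic edge at $x$ along $S$. Its
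guarantee requires both endpoints of the edge to be \emph{persistent}, meaning
that their values rarely change when many other variables of $S$ are flipped. To
arrange this for $|S|=n^{2/3}$, Chen and Waingarten prune $S$ by binary search.
They then need a coupling argument to show that the pruning barely depends on any
one variable of low influence, and a separate procedure for variables of high
influence.

\paragraph{Searching without persistence.}
We let the cost of the search depend on $x$. The search first measures how many
random variables can be flipped before $f(x)$ changes. It cuts the variables into
random blocks of that size and searches every block by halving. The search from
$x$ finds the edge $\{x,y\}$ whenever the \emph{other} endpoint $y$ tolerates
flips of the size that $x$ chose. One of the two endpoints is always at least as
tolerant as the other, so every edge is found with constant probability from one
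side. This holds for every set $S$, and so no pruning is needed.

At a random point, the search costs about $1+\sum_{i\in S}\Inf_i$ queries, up to
a factor of $\log n$, and it returns about $\sum_{i\in S}\Inf_i$ edges. If we
drop each variable once it has been seen, then $T$ searches cost only
$O((T+|S|)\log n)$ queries.

\paragraph{Finding a violation.}
Let $T=n^{2/3}$. Suppose the violations lie along variables of influence at most
$1/T$. We run the above process twice on a random set of $n^{2/3}$ variables, and
a birthday argument gives a violation. Suppose instead that they lie along
variables of larger influence. We first gather $\tilde O(\sqrt n)$ edges, one of
which has the rarer sign for such a variable. One run on the variables of these
edges then supplies the opposite sign.

Both arguments are second-moment calculations. They use a dual form of the
isoperimetric inequality, which gives a single weighting of the edges that serves
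both signs and has $\ell_2$-norm at most $1$ at each point. This weighting takes
the place of the scores and the bucketing in \cite{CWX17b,CW19}.

\paragraph{What is borrowed.}
The random set of $n^{2/3}$ variables, the split into low and high influence, and
the idea of paying for work at a sensitive point with the variables found there
are from \cite{CW19}. Searching for an edge at a given point, the birthday
argument, and applying \cite{KMS18} in a well-chosen orientation are from
\cite{CWX17b}. Controlling random flips by total influence appears in
\cite{KMS18,CS19}. Setting variables aside once they are found is as in
\cite{Bla09,KS16}, and balancing a waiting time of $1/\Inf_i$ against a
probability of $\Inf_i$ is as in \cite{BCPRS20}. A related dual view of directed
isoperimetry, in terms of flows, is developed in \cite{CS24}. To our knowledge,
the comparison of the two endpoints (Lemma~\ref{lem:scan}) and the balanced
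weighting (Lemma~\ref{lem:weights}) are new.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the isoperimetric inequality.
Section~\ref{sec:scan} develops the search, and Section~\ref{sec:weights}
constructs the weights. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to
two cases, which are settled in Sections~\ref{sec:case1} and~\ref{sec:case2}.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and $\eps\le1$, since otherwise there is nothing to test. The
function $f$ is fixed throughout, and all hidden constants are absolute. Random
variables are written in boldface, and $\bx,\by$ denote uniform points of
$\{0,1\}^n$. A \emph{$p$-random} subset of $[n]$ contains each variable
independently with probability $p$. We write $x^{(B)}$ for $x$ with the variables
in $B$ flipped, and $x^{(i)}$ for $x^{(\{i\})}$.

An edge $\{x,x^{(i)}\}$ \emph{along} $i$ is \emph{bichromatic} if
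$f(x)\ne f(x^{(i)})$. Such an edge is \emph{monotone}, or of sign $+$, if
$f(x)=x_i$. Otherwise it is \emph{anti-monotone}, or of sign $-$. Let $E_i^+$ and
$E_i^-$ be the sets of bichromatic edges along $i$ of each sign. An \emph{edge
violation} consists of an edge of $E_i^+$ and an edge of $E_i^-$ for the same
$i$. A unate function has none.

Let $\mu=2^{1-n}$, the probability that $\bx$ is an endpoint of a given edge. The
influence of a variable and of a set of variables are
\[
\Inf_i=\Pr\big[f(\bx)\ne f(\bx^{(i)})\big]=\mu\big(|E_i^+|+|E_i^-|\big),
\qquad \Inf(S)=\sum_{i\in S}\Inf_i ,
\]
and $I_f=\Inf([n])$ is the total influence. Flipping the variables of $B$ one at
a time and taking a union bound gives
\begin{equation}\label{eq:hybrid}
\Pr\big[f(\bx)\ne f(\bx^{(B)})\big]\le \Inf(B).
\end{equation}
We use the Paley--Zygmund inequality: if $\bZ\ge0$ has positive mean and
$0\le\theta<1$, then
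\begin{equation}\label{eq:pz}
\Pr\big[\bZ>\theta\Ex[\bZ]\big]\ge(1-\theta)^2\,\frac{\Ex[\bZ]^2}{\Ex[\bZ^2]}.
\end{equation}

The next theorem is the robust directed Talagrand inequality of \cite{KMS18},
with a logarithmic loss removed by Pallavoor, Raskhodnikova and Waingarten
\cite{PRW22}.\footnote{See also \cite[Theorem~1.2]{BKR20}. The usual statement
has $\sqrt{r(x)}+\sqrt{b(x)}$ in place of $\sqrt{d(x)}$, where $r(x)$ and $b(x)$
count the edges assigned to $x$ as lower and as upper endpoint. That sum is at
most $2\sqrt{d(x)}$.}

\begin{theorem}[\cite{KMS18,PRW22}]\label{thm:kms}
There is a constant $c_0>0$ for which the following holds. Let
$g\colon\{0,1\}^n\to\{0,1\}$ be $\eps$-far from monotone. Assign each
anti-monotone edge of $g$ to one of its endpoints in any way, and let $d(x)$ be
the number of edges assigned to $x$. Then $\sum_x\sqrt{d(x)}\ge c_0\,\eps\,2^n$.
\end{theorem}

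\section{Finding Bichromatic Edges}\label{sec:scan}

In this section $f$ and $S\subseteq[n]$ are arbitrary. We first give a subroutine
that searches at one point, and then a procedure that repeats it.

\subsection{The $\Scan$ subroutine}

Let $L=\lceil\log_2n\rceil$ and $N=2^L$. For $B\subseteq[N]$ we abbreviate
$x^{(B\cap S)}$ to $x^B$, so the elements of $[N]\setminus S$ have no effect. A
\emph{chain} $C$ is a sequence of sets
\[
\emptyset=C_0\subset C_1\subset\dots\subset C_{L-1}\subset[N]
\qquad\text{with }|C_j|=2^j-1 .
\]
The \emph{tolerance} $\kappa(x,C)$ is the largest $k\in\{0,\dots,L-1\}$ such that
$f(x^{C_j})=f(x)$ for all $j\le k$. It can be computed with $L$ queries. Given an
ordering of $[N]$, the \emph{blocks of size $2^j$} are obtained by cutting the
ordering into $N/2^j$ consecutive pieces of equal size. The subroutine is given
in Figure~\ref{fig:scan}.

\begin{figure}[ht]
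\begin{framed}
\noindent Subroutine $\Scan(x,S)$

\smallskip
\noindent\textbf{Input:} A point $x\in\{0,1\}^n$ and a set $S\subseteq[n]$.\\
\textbf{Output:} A set of bichromatic edges at $x$ along variables of $S$.
\begin{enumerate}
\item Draw a uniformly random chain $\bR$ and compute $\bk=\kappa(x,\bR)$.
\item Independently, draw a uniformly random ordering of $[N]$. Call $\Split(B)$
on every block $B$ of size $2^{\bk}$.
\end{enumerate}
$\Split(B)$: Query $f(x^B)$, and do nothing more if it equals $f(x)$. Otherwise,
output $\{x,x^{(i)}\}$ if $B=\{i\}$, and call $\Split$ on both halves of $B$ if
$|B|>1$.
\end{framed}
\caption{The subroutine $\Scan$.}\label{fig:scan}
\end{figure}

\begin{lemma}\label{lem:scan}
For a uniform point $\bx$, the call $\Scan(\bx,S)$
\begin{enumerate}
\item[(a)] outputs each bichromatic edge along a variable of $S$ with probability
at least $\mu/4$, and
\item[(b)] makes $O\big((1+\Inf(S))\log n\big)$ queries in expectation.
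\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e=\{x,y\}$ be a bichromatic edge along $i\in S$, and consider
$\Scan(x,S)$. Let $\bB_j$ be the block of size $2^j$ that contains $i$, and put
$\bC'_j=\bB_j\setminus\{i\}$. By symmetry, $\bC'$ is uniform among the chains
that avoid $i$, and it is independent of $\bR$. If
$\kappa(x,\bR)\le\kappa(y,\bC')$, then
\[
f(x^{\bB_j})=f(y^{\bC'_j})=f(y)\ne f(x)\qquad\text{for all }j\le\bk .
\]
In that event $\Split$ descends from $\bB_{\bk}$ to $\bB_0=\{i\}$ and outputs
$e$.

The chain $\bR$ avoids $i$ with probability at least $1/2$, and it is then
uniform among such chains. So, for independent uniform chains $\bC,\bC'$ that
avoid $i$,
\begin{align*}
\Pr\big[\Scan(x,S)\text{ outputs }e\big]
  &\ge\tfrac12\Pr\big[\kappa(x,\bC)\le\kappa(y,\bC')\big],\\
\Pr\big[\Scan(y,S)\text{ outputs }e\big]
  &\ge\tfrac12\Pr\big[\kappa(y,\bC')\le\kappa(x,\bC)\big],
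\end{align*}
where the second line is the first with the roles of $x$ and $y$ exchanged. At
least one of the two events on the right always occurs, so the left sides add up
to at least $1/2$. Part (a) follows, because $\bx$ equals each of $x$ and $y$
with probability $\mu/2$.

(b) Step 1 makes $L$ queries, and each call to $\Split$ makes one. For
$k\le L-2$, the event $\bk=k$ implies $f(\bx^{\bR_{k+1}})\ne f(\bx)$. By
\eqref{eq:hybrid}, its probability is at most
$\Ex[\Inf(\bR_{k+1}\cap S)]\le 2^{k+1}\Inf(S)/N$. The expected number of calls
made directly by Step 2 is therefore
\[
\Ex\big[N/2^{\bk}\big]\le 2+2L\cdot\Inf(S).
\]
Every other call is made on a half of a block $B$ with $f(\bx^B)\ne f(\bx)$. The
blocks of any one size partition $[N]$, so by \eqref{eq:hybrid} the expected
number of such blocks of that size is at most $\Inf(S)$. This adds at most
$2L\cdot\Inf(S)$ calls in expectation.
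\end{proof}

\subsection{The $\Collect$ procedure}

The procedure in Figure~\ref{fig:collect} scans $T$ random points and drops each
variable as soon as an edge along it is found.

\begin{figure}[ht]
\begin{framed}
\noindent Procedure $\Collect(S,T)$

\smallskip
\noindent\textbf{Input:} A set $S\subseteq[n]$ and an integer $T\ge1$.\\
\textbf{Output:} A set of bichromatic edges, at most one along each variable of
$S$.
\begin{enumerate}
\item Set $A=S$ and draw independent uniform points $\bx_1,\dots,\bx_T$.
\item For $t=1,\dots,T$: run $\Scan(\bx_t,A)$, output the edges it finds, and
remove their variables from $A$.
\end{enumerate}
\end{framed}
\caption{The procedure $\Collect$.}\label{fig:collect}
\end{figure}

\begin{lemma}\label{lem:collect}
$\Collect(S,T)$ makes $O((T+|S|)\log n)$ queries in expectation. It outputs each
bichromatic edge along a variable $i\in S$ with probability at least
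$(\mu/8)\cdot\min\{T,1/\Inf_i\}$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the expected number of rounds that begin with $i\in A$.
Lemma~\ref{lem:scan} applies to each round conditioned on the earlier rounds, and
no edge is output twice. Hence each bichromatic edge along $i$ is output with
probability at least $\tau_i\mu/4$. These events are disjoint for different edges
along $i$, so summing over the edges gives $\tau_i\Inf_i\le4$. By
Lemma~\ref{lem:scan}(b), the expected number of queries is
\[
O(\log n)\cdot\Big(T+\sum_{i\in S}\tau_i\Inf_i\Big)=O\big((T+|S|)\log n\big).
\]

It remains to bound $\tau_i$ from below when $\Inf_i>0$. The variable $i$ can
leave $A$ in round $t$ only if $f(\bx_t)\ne f(\bx_t^{(i)})$. Thus round $t$
begins with $i\in A$ with probability at least $1-(t-1)\Inf_i$. Summing over
$t\le r=\min\{T,\lceil1/\Inf_i\rceil\}$ gives
$\tau_i\ge r\big(1-(r-1)\Inf_i/2\big)\ge r/2$.
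\end{proof}

\section{The Weights Lemma}\label{sec:weights}

A \emph{weighting} gives each bichromatic edge $e$ a weight $w_e\ge0$ so that
\[
\sum_{e\ni x}w_e^2\le1\qquad\text{for every point }x.
\]
In particular, $w_e\le1$. We write $w(F)$ for the total weight of a set $F$ of
edges.

\begin{lemma}[The Weights Lemma]\label{lem:weights}
If $f$ is $\eps$-far from unate, then there are a weighting $w$ and numbers
$\nu_1,\dots,\nu_n$ such that $\nu_i=\mu\, w(E_i^+)=\mu\, w(E_i^-)$ for every
$i$, and
\[
M:=\sum_{i\in[n]}\nu_i=\Omega\left(\eps\Big(1+\frac{I_f}{\sqrt n}\Big)\right).
\]
\end{lemma}

Call $\mu\sum_i\min\{w(E_i^+),w(E_i^-)\}$ the \emph{value} of a weighting $w$.
The lemma follows from two claims. The second is the standard Fourier argument
for functions of large total influence; compare \cite[Theorem~9.1]{KMS18}.

\begin{claim}\label{cl:minimax}
If $f$ is $\eps$-far from unate, some weighting has value at least $c_0\eps/2$.
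\end{claim}

\begin{claim}\label{cl:parseval}
Some weighting has value at least $(I_f/\sqrt n-1)/2$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:weights} assuming the claims]
Take whichever of the two weightings has the larger value, and call this value
$M$. For each $i$, scale down the weights on the heavier of $E_i^+$ and $E_i^-$
until the two totals agree. The result is a weighting with $\sum_i\nu_i=M$, and
$\eps(1+I_f/\sqrt n)\le 2\eps+2M\le(4/c_0+2)M$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:minimax}]
A \emph{half-edge} is a pair $(x,e)$ in which $e$ is a bichromatic edge and
$x\in e$. A \emph{selection} $\sigma$ chooses a sign $s_i$ for each variable, and
then one half-edge of each edge in $\bigcup_iE_i^{s_i}$. Let $d_\sigma(x)$ be the
number of chosen half-edges at $x$. Define $a\in\{0,1\}^n$ by setting $a_i=1$
exactly when $s_i=+$. Translation by $a$ maps $\bigcup_iE_i^{s_i}$ onto the set
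of anti-monotone edges of $g(x)=f(x\oplus a)$, and $g$ is $\eps$-far from
monotone. Theorem~\ref{thm:kms} therefore gives
\begin{equation}\label{eq:selection}
\sum_x\sqrt{d_\sigma(x)}\ge c_0\,\eps\,2^n\qquad\text{for every selection }\sigma.
\end{equation}

Let $H$ be the compact convex set of nonnegative functions $h$ on half-edges with
$\sum_{e\ni x}h(x,e)^2\le1$ for all $x$. Let $h(\sigma)$ be the sum of $h$ over
the half-edges chosen by $\sigma$.

Consider a random selection $\boldsymbol\sigma$ with an arbitrary distribution.
For each $i$, some sign is chosen with probability at least $1/2$. Each edge
along $i$ of that sign has a half-edge that is chosen with probability at least
$1/4$. These signs and half-edges form a fixed selection $\sigma^*$. Set
$h(x,e)=1/\sqrt{d_{\sigma^*}(x)}$ on the half-edges of $\sigma^*$, and $h=0$
elsewhere. Then $h\in H$, and by \eqref{eq:selection},
\[
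\Ex\big[h(\boldsymbol\sigma)\big]\ge\frac14\sum_x\sqrt{d_{\sigma^*}(x)}
\ge\frac{c_0\,\eps\,2^n}{4}.
\]

The left side is linear in $h$ and in the distribution of $\boldsymbol\sigma$. By
the minimax theorem, a single $h\in H$ satisfies $h(\sigma)\ge c_0\eps2^n/4$ for
all $\sigma$. For $e=\{x,y\}$, let $w_e=\min\{h(x,e),h(y,e)\}$. This is a
weighting. Let $\sigma$ choose the sign of smaller total weight for each
variable, and the half-edge with smaller $h$ for each edge of that sign. The
value of $w$ is then $\mu\,h(\sigma)\ge c_0\eps/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:parseval}]
The numbers $b_i=\mu(|E_i^+|-|E_i^-|)=\Ex[(2f(\bx)-1)(2\bx_i-1)]$ are Fourier
coefficients of a $\pm1$-valued function. So $\sum_ib_i^2\le1$, and hence
$\sum_i|b_i|\le\sqrt n$. The constant weighting $w_e=1/\sqrt n$ has value
\[
\frac1{\sqrt n}\sum_{i}\frac{\Inf_i-|b_i|}{2}
\ge\frac12\Big(\frac{I_f}{\sqrt n}-1\Big).\qedhere
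\]
\end{proof}

We will use the weights in the following form. For a sign $s$, let $w_i^s(x)$ be
the weight of $\{x,x^{(i)}\}$ if this edge lies in $E_i^s$, and $0$ otherwise.
Then
\begin{equation}\label{eq:vectors}
\Ex\big[w_i^+(\bx)\big]=\Ex\big[w_i^-(\bx)\big]=\nu_i
\qquad\text{and}\qquad
\sum_{i,s}w_i^s(x)^2\le1\quad\text{for all }x.
\end{equation}

\section{The Main Algorithm}\label{sec:main}

For the rest of the paper, set
\[
T=\big\lceil n^{2/3}/\eps\big\rceil\qquad\text{and}\qquad p=n^{-1/3}.
\]
Call a variable $i$ \emph{light} if $\Inf_i\le1/T$, and \emph{heavy} otherwise.
When $f$ is $\eps$-far from unate, fix $w$, $\nu_i$ and $M$ as in
Lemma~\ref{lem:weights}. They are used only in the analysis. At least one of the
following holds.
\begin{itemize}
\item[] \textbf{Case 1:} $\sum_{i\text{ light}}\nu_i\ge M/2$.
\item[] \textbf{Case 2:} $\sum_{i\text{ heavy}}\nu_i\ge M/2$.
\end{itemize}
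The next two lemmas are proved in Sections~\ref{sec:case1} and~\ref{sec:case2}.

\begin{lemma}\label{lem:case1}
The procedure in Figure~\ref{fig:case1} makes $O(T\log n)$ queries in expectation
on every $f$. If $f$ is $\eps$-far from unate and Case 1 holds, it finds an edge
violation with probability $\Omega(1)$.
\end{lemma}

\begin{lemma}\label{lem:case2}
The procedure in Figure~\ref{fig:case2} makes $O(T\log n)$ queries in expectation
on every $f$. If $f$ is $\eps$-far from unate and Case 2 holds, it finds an edge
violation with probability $\Omega(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming the lemmas]
A trial runs both procedures. It makes at most $Q_0=O(T\log n)$ queries in
expectation. If $f$ is $\eps$-far from unate, it finds an edge violation with
probability at least some constant $\delta>0$. Stop the trial if it is about to
exceed $2Q_0/\delta$ queries. By Markov's inequality it still succeeds with
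probability at least $\delta/2$.

The tester runs $\lceil4/\delta\rceil$ independent trials and rejects exactly
when one of them finds an edge violation. It never rejects a unate function, and
it rejects an $\eps$-far function with probability at least $1-e^{-2}>2/3$.
\end{proof}

\section{The Algorithm for Case 1}\label{sec:case1}

\begin{figure}[ht]
\begin{framed}
\noindent Procedure $\mathtt{TestLight}$

\smallskip
\noindent\textbf{Input:} Query access to $f$.\\
\textbf{Output:} An edge violation, or nothing.
\begin{enumerate}
\item Draw a $p$-random set $\bS\subseteq[n]$.
\item Run $\Collect(\bS,T)$ twice, independently.
\item If two of the edges found form an edge violation, output them.
\end{enumerate}
\end{framed}
\caption{The procedure for light variables.}\label{fig:case1}
\end{figure}

For $S\subseteq[n]$, define $\lambda(S)\ge0$ by
\[
\lambda(S)^2=\sum_{i\in S,\ i\text{ light}}(T\nu_i)^2 .
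\]
We first bound the success probability in terms of $\lambda(S)$, and then show
that $\lambda(\bS)$ is large often enough.

\begin{claim}\label{cl:birthday}
Conditioned on $\bS=S$, an edge violation is found with probability at least
$2^{-12}\big(\lambda/(1+\lambda)\big)^2$, where $\lambda=\lambda(S)$.
\end{claim}

\begin{proof}
Assume $\lambda>0$, and let $J$ be the set of light variables in $S$. For
$i\in J$, let $\bU_i$ be the weight of the edge of $E_i^+$ output by the first
run, and let $\bV_i$ be the weight of the edge of $E_i^-$ output by the second.
Each is $0$ if there is no such edge. A violation is found whenever
$\bZ=\sum_{i\in J}\bU_i\bV_i$ is positive. By Lemma~\ref{lem:collect}, both
$\Ex[\bU_i]$ and $\Ex[\bV_i]$ are at least $T\nu_i/8$. The two runs are
independent, so
\[
\Ex[\bZ]\ge\lambda^2/64 .
\]

For the second moment, consider the nonnegative vectors
$u(x)=(w_i^+(x))_{i\in J}$, $v(x)=(w_i^-(x))_{i\in J}$ and
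$\nu=(\nu_i)_{i\in J}$, and note that $\lambda=T\|\nu\|_2$. By
\eqref{eq:vectors}, $u(\bx)$ and $v(\bx)$ have mean $\nu$ and norm at most $1$.
Let $\bx_1,\dots,\bx_T$ and $\by_1,\dots,\by_T$ be the points drawn by the two
runs. Every edge output by a run contains one of the points of that run, so
\[
\bZ\le\sum_{r,t\in[T]}\bZ_{rt},\qquad\text{where }
\bZ_{rt}=\langle u(\bx_r),v(\by_t)\rangle\in[0,1].
\]
The square of this sum has three kinds of terms $\bZ_{rt}\bZ_{r't'}$.
\begin{itemize}
\item If $r\ne r'$ and $t\ne t'$, the expectation is $\|\nu\|_2^4$.
\item If $r=r'$ and $t\ne t'$, it is
$\Ex[\langle u(\bx),\nu\rangle^2]\le\|\nu\|_2\,\Ex[\langle u(\bx),\nu\rangle]
=\|\nu\|_2^3$. The same bound holds if $r\ne r'$ and $t=t'$.
\item If $r=r'$ and $t=t'$, it is at most $\Ex[\bZ_{rt}]=\|\nu\|_2^2$.
\end{itemize}
There are at most $T^4$, $2T^3$ and $T^2$ terms of these kinds, respectively.
Hence $\Ex[\bZ^2]\le\lambda^4+2\lambda^3+\lambda^2=\lambda^2(1+\lambda)^2$, and
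the claim follows from \eqref{eq:pz} with $\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:case1}]
The query bound follows from Lemma~\ref{lem:collect}, since
$\Ex[|\bS|]=pn\le T$. In Case 1, the Cauchy--Schwarz inequality,
$pT^2\ge n/\eps^2$ and Lemma~\ref{lem:weights} give
\[
m:=\Ex\big[\lambda(\bS)^2\big]=pT^2\sum_{i\text{ light}}\nu_i^2
\ge pT^2\cdot\frac{M^2}{4n}\ge\frac{M^2}{4\eps^2}=\Omega(1).
\]
For light $i$ we have $T\nu_i\le T\,\Inf_i\le1$. So $\lambda(\bS)^2$ is a sum of
independent terms in $[0,1]$, and $\Ex[\lambda(\bS)^4]\le m^2+m$. By
\eqref{eq:pz}, we have $\lambda(\bS)^2>m/2$ with probability at least
$m/(4m+4)=\Omega(1)$. Claim~\ref{cl:birthday} completes the proof.
\end{proof}

\section{The Algorithm for Case 2}\label{sec:case2}

Let $q=1/\sqrt n$. A \emph{probe} draws a $q$-random set $\bS\subseteq[n]$ and an
independent uniform point $\bx$, and runs $\Scan(\bx,\bS)$. Let
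$Q=\lceil c_1\sqrt n\log n/\eps\rceil$, where $c_1$ is a sufficiently large
constant.

\begin{figure}[ht]
\begin{framed}
\noindent Procedure $\mathtt{TestHeavy}$

\smallskip
\noindent\textbf{Input:} Query access to $f$.\\
\textbf{Output:} An edge violation, or nothing.
\begin{enumerate}
\item Run independent probes, stopping as soon as $Q$ queries have been made. Let
$\mathbf K$ be the set of variables of the edges found.
\item Run $\Collect(\mathbf K,T)$.
\item If two of the edges found in Steps 1 and 2 form an edge violation, output
them.
\end{enumerate}
\end{framed}
\caption{The procedure for heavy variables.}\label{fig:case2}
\end{figure}

For each heavy variable $i$, choose a sign $s_i$ with
$|E_i^{s_i}|\le|E_i^{-s_i}|$, and call the edges of $E_i^{s_i}$ \emph{rare}. We
show that Step 1 finds a rare edge and that Step 2 finds an edge of the opposite
sign along the same variable.

\begin{claim}\label{cl:probe}
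In Case 2, a probe outputs a rare edge with probability at least
$M/(64\sqrt n)$.
\end{claim}

\begin{proof}
Let $M'=\sum_{i\text{ heavy}}\nu_i\ge M/2$, and let $\bY$ be the total weight of
the rare edges that the probe outputs. By Lemma~\ref{lem:scan}(a), each rare edge
is output with probability at least $q\mu/4$. So $\Ex[\bY]\ge qM'/4$.

Let $u(x)=(w_i^{s_i}(x))_{i\text{ heavy}}$. By \eqref{eq:vectors}, we have
$\Ex[\|u(\bx)\|_1]=M'$ and $\|u(x)\|_2\le1$. The latter implies
$\|u(x)\|_2^2\le\|u(x)\|_1$ and $q\|u(x)\|_1\le1$. Now $\bY$ is at most the sum
of $u_i(\bx)$ over the heavy variables $i\in\bS$, so
\[
\Ex[\bY^2]\le\Ex\big[\,q\|u(\bx)\|_2^2+q^2\|u(\bx)\|_1^2\,\big]\le2qM' .
\]
By \eqref{eq:pz}, $\Pr[\bY>0]\ge qM'/32\ge M/(64\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:case2}]
Each edge found in Step 1 takes a query of its own, so $|\mathbf K|\le Q=O(T)$.
The query bound follows from Lemma~\ref{lem:collect}.

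Assume Case 2, and imagine that the probes go on until one outputs a rare edge.
By Lemma~\ref{lem:scan}(b), a probe makes $O((1+I_f/\sqrt n)\log n)$ queries in
expectation. Whether a probe is run depends only on the earlier probes, and by
Claim~\ref{cl:probe} the expected number of probes is at most $64\sqrt n/M$. By
Lemma~\ref{lem:weights}, the expected total number of queries is thus at most
\[
\frac{64\sqrt n}{M}\cdot O\left(\Big(1+\frac{I_f}{\sqrt n}\Big)\log n\right)
=O\left(\frac{\sqrt n\log n}{\eps}\right).
\]
This is at most $Q/2$ when $c_1$ is large enough. By Markov's inequality, Step 1
finds a rare edge with probability at least $1/2$.

Condition on such an outcome of Step 1, and let $i\in\mathbf K$ be the variable
of a rare edge that was found. Since $i$ is heavy, Lemma~\ref{lem:collect} shows
that Step 2 outputs each edge of $E_i^{-s_i}$ with probability at least
$\mu/(8\,\Inf_i)$. These events are disjoint, and $\mu|E_i^{-s_i}|\ge\Inf_i/2$.
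So one of them occurs with probability at least $1/16$, and it completes an edge
violation.
\end{proof}

\begin{remark}
The success probabilities used only $pT^2\ge n/\eps^2$, and the total cost was
$O((T+pn+Q)\log n)$. One may therefore take
$T=\lceil\max\{(n/\eps)^{2/3},\sqrt n/\eps\}\rceil$ and $p=\min\{1,T/n\}$
instead. The same proof then gives a tester with
$O\big((n/\eps)^{2/3}\log n+\sqrt n\log^2n/\eps\big)$ queries.
\end{remark}

\end{document}
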